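\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{tw}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}

\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\mathbb{T}^d}
\newcommand{\io}{\int_{\tn}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Finite-time blow-up of the temperature in multidimensional thermoelasticity}
\author{Claude}
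\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the simplified nonlinear thermoelasticity system with linear elasticity, linear thermal stress and constant heat capacity on a torus. We prove that smooth data can produce an infinite temperature in finite time. In three dimensions this happens when the heat conductivity decays like $\theta^{-m}$ with $m>(\sqrt3-1)/4\approx0.18$, and in two dimensions when $m>1/\sqrt2$. Both cases include Eucken's law $m=1$. For the model with constant conductivity, blow-up occurs in every dimension $d\ge5$. The singularity is a self-similar implosion driven by the thermal stress. In dimensions two to five we show that it can be triggered by changing any smooth state in an arbitrarily small ball, at an arbitrarily small cost in energy. The same holds for the Lam\'e operator.
\end{abstract}

\section{Introduction}
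This paper is about the formation of singularities in a simplified model of nonlinear thermoelasticity. The unknowns are the displacement $\bb u:[0,T)\times\tn\to\R^d$ and the temperature $\theta:[0,T)\times\tn\to(0,\infty)$, where $\tn=\R^d/(2\pi\mathbb Z)^d$. They satisfy
\begin{equation}\label{system}
\begin{cases}
\bb u_{tt}-\Delta\bb u=-\mu\nabla\theta,&\text{in }(0,T)\times\tn,\\
\theta_t-\dv(\kappa(\theta)\nabla\theta)=-\mu\theta\dv\bb u_t,&\text{in }(0,T)\times\tn,\\
\bb u(0,\cdot)=\bb u_0,\ \bb u_t(0,\cdot)=\bb v_0,\ \theta(0,\cdot)=\theta_0>0,
\end{cases}
\end{equation}
with a constant $\mu>0$ and a heat conductivity $\kappa>0$. We refer to \cite{CMT} for the derivation. Two choices of $\kappa$ are of particular interest. The first is $\kappa\equiv1$, which gives the model of \cite{BC,source}. The second is Eucken's law $\kappa(\theta)=1/\theta$ \cite{Eucken}, the classical description of insulating crystals at high temperature, where the heat capacity is nearly constant.

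Smooth solutions conserve energy and produce entropy:
\[
\ddt\io\Big(\frac12|\bb u_t|^2+\frac12|\nabla\bb u|^2+\theta\Big)dx=0,\qquad
\ddt\io\log\theta\,dx=\io\kappa(\theta)|\nabla\log\theta|^2dx.
\]
For $\kappa\equiv1$ and $d\in\{2,3\}$, it is shown in \cite{source} that regular solutions are global and have bounded temperature if $\theta_0$ is bounded and the functional
\[
\F(\bb u,\theta)=\frac12\io\Big(|\nabla\bb u_t|^2+|\Delta\bb u|^2+\frac{|\nabla\theta|^2}{\theta}\Big)dx
\]
is initially small. In one dimension no smallness is needed \cite{BC,BF}. The basic question is whether this persists in higher dimensions, or whether the thermal coupling alone can destroy a smooth solution. We show that it can.

Let us describe the mechanism. Where the temperature is large, the thermal stress dominates the elastic one. If we also drop conduction, then $\bb v=\bb u_t$ and $\theta$ solve
\begin{equation}\label{adiabatic}
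\bb v_t+\mu\nabla\theta=0,\qquad\theta_t+\mu\theta\dv\bb v=0.
\end{equation}
This is a quasilinear hyperbolic system with sound speed $\mu\sqrt\theta$. We shall construct smooth solutions of \eqref{adiabatic} which concentrate at the length scale $\tau^\alpha$, with $\theta\sim\tau^{2\alpha-2}$, where $\tau=T-t$. For $\kappa(\theta)=\theta^{-m}$, the conduction term evaluated on such a solution has relative size $\tau^{1-2\alpha+2m(1-\alpha)}$. It is therefore negligible if
\begin{equation}\label{negl}
1-2\alpha+2m(1-\alpha)>0.
\end{equation}
We obtain exponents $\alpha$ arbitrarily close to $1/\sqrt d$, and this determines the admissible range of $m$.

\section{Main results}
We assume that $\kappa\in C^\infty((0,\infty))$ is positive and that, for some $m\in\R$ and some constants $C_j$,
\begin{equation}\label{kappa}
\kappa(\theta)\le C_0\theta^{-m},\qquad|\kappa^{(j)}(\theta)|\le C_j\theta^{-j}\kappa(\theta)\qquad\text{for all }\theta\ge1,\ j\ge1.
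\end{equation}
Examples are $\theta^{-m}$ and $(1+\theta)^{-m}$. We put
\[
m_d:=\frac{2-\sqrt d}{2(\sqrt d-1)},\qquad\text{so that}\qquad m_2=\frac1{\sqrt2},\quad m_3=\frac{\sqrt3-1}4,\quad m_4=0,\quad m_5=\frac{\sqrt5-3}8<0.
\]
The inequality $m>m_d$ is \eqref{negl} with $\alpha=1/\sqrt d$. On the torus, $|x|$ denotes the distance to the origin.

\begin{defi}
A smooth solution of \eqref{system} on $[0,T)$ is a pair $(\bb u,\theta)\in C^\infty([0,T)\times\tn)$ with $\theta>0$ which satisfies \eqref{system} pointwise. It blows up at $T<\infty$ if $\|\theta(t,\cdot)\|_{L^\infty(\tn)}\to\infty$ as $t\nearrow T$.
\end{defi}

The following theorem is our main result.

\begin{tw}[Finite-time blow-up]\label{main1}
Let $d\in\{2,3,4,5\}$ and $\mu>0$, and let \eqref{kappa} hold with $m>m_d$. Let $\bb u_*,\bb v_*$ and $\theta_*>0$ be smooth on $\tn$ and let $\eps>0$. Then there are $T\in(0,\eps)$ and smooth $\bb v_0$, $\theta_0>0$ such that
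\[
(\bb v_0,\theta_0)=(\bb v_*,\theta_*)\ \text{ for }|x|\ge\eps,\qquad\|\bb v_0-\bb v_*\|_{L^2(\tn)}+\|\theta_0-\theta_*\|_{L^1(\tn)}<\eps,
\]
and such that the solution of \eqref{system} with data $(\bb u_*,\bb v_0,\theta_0)$ is smooth on $[0,T)$ and blows up at $T$.

More precisely, there are $\alpha\in(1/\sqrt d,1)$ and $C>0$ such that, with $\tau=T-t$,
\begin{equation}\label{twosided}
C^{-1}(|x|+\tau^\alpha)^{2-\frac2\alpha}\le\theta(t,x)\le C(|x|+\tau^\alpha)^{2-\frac2\alpha}\qquad\text{in }[0,T)\times\tn.
\end{equation}
Moreover, for a profile $(\Theta,\bb V)$ from Theorem~\ref{main2} below,
\begin{equation}\label{limit}
\mu^2\tau^{2-2\alpha}\theta(t,\tau^\alpha y)\to\Theta(y),\qquad\mu\tau^{1-\alpha}\bb u_t(t,\tau^\alpha y)\to\bb V(y)\qquad\text{in }C^1_{\rm loc}(\R^d)\text{ as }t\nearrow T.
\end{equation}
\end{tw}

Thus the data leading to blow-up are dense in the energy space. For the two model conductivities we obtain the following.

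\begin{cor}[Model cases]\label{models}
Let $\mu>0$.
\begin{enumerate}
\item \textbf{Eucken's law:} If $\kappa(\theta)=1/\theta$ and $d\in\{2,3\}$, then \eqref{system} has smooth solutions which blow up, with data arbitrarily close in the energy space to any given constant equilibrium.
\item \textbf{Constant conductivity:} If $\kappa\equiv1$ and $d\ge5$, then for every $D>0$ there is a smooth solution of \eqref{system} which satisfies $\F\le D$ at $t=0$ and blows up.
\end{enumerate}
\end{cor}

Our second theorem provides the self-similar solutions of \eqref{adiabatic}.

\begin{tw}[Self-similar profiles]\label{main2}
Let $d\in\{2,3,4,5\}$. There are $\alpha\in(1/\sqrt d,1)$, arbitrarily close to $1/\sqrt d$, for which the system
\begin{equation}\label{profile}
(2-2\alpha)\Theta+\alpha y\cdot\nabla\Theta+\Theta\dv\bb V=0,\qquad(1-\alpha)\bb V+\alpha y\cdot\nabla\bb V+\nabla\Theta=0
\end{equation}
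has a smooth, radially symmetric solution on $\R^d$ with $\Theta>0$ and the following properties. Put $p=1/\alpha$, $r=|y|$ and $c=\sqrt\Theta$. Then
\begin{equation}\label{decay}
c\ge C^{-1}(1+r)^{1-p},\qquad|\nabla^jc|+|\nabla^j\bb V|\le C_j(1+r)^{1-p-j}\quad\text{for all }j\ge0,
\end{equation}
and there is $r_0>0$ such that
\begin{equation}\label{repuls}
|c'(r)|<\alpha\ \text{ for }r\le r_0,\qquad c(r)<\alpha r\ \text{ for }r>r_0.
\end{equation}
\end{tw}

\begin{rem}
The case $\kappa\equiv1$, $d\le4$ is not covered by Theorem~\ref{main1}. In particular, we do not decide the three-dimensional problem with constant conductivity. We also do not claim that $m_d$ is optimal or that the blow-up is stable, since the data are tuned in finitely many directions.
\end{rem}

\subsection{Discussion of the literature}
For $\kappa\equiv1$ and $d=1$, {\sc P. M. Bies} and {\sc T. Cie\'slak} \cite{BC} proved global regularity for large data, and {\sc M. Winkler} \cite{W1} treated rough data. Recently {\sc P. M. Bies} and {\sc M. Fuest} \cite{BF} allowed temperature-dependent conductivities. For a linear thermal stress, their one-dimensional global existence theorem covers $\kappa=(1+\theta)^{-m}$ with $m<1/2$. Hence for $m_3<m<1/2$ the same constitutive laws give global solutions in one dimension and blow-up in three.

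In higher dimensions, global regular solutions were obtained under smallness conditions in \cite{source}, and in \cite{Bies} for domains with boundary. Corollary~\ref{models} shows that the global existence theorem of \cite{source} fails for $d\ge5$. For large data in three dimensions there are global weak solutions with a defect measure \cite{CMT}. Global well-posedness is obtained in \cite{MG} after adding the term $-\Delta\bb u_{tt}$ to the momentum equation.

The singularities found earlier in thermoelasticity have other causes. Those of {\sc C. Dafermos} and {\sc L. Hsiao} \cite{DH} and of {\sc W. Hrusa} and {\sc S. Messaoudi} \cite{HM} come from a nonlinear elastic response in one dimension. The hot spots of {\sc M. Winkler} \cite{W2} come from viscosities and stiffnesses which grow with the temperature. We are not aware of an earlier blow-up result for \eqref{system}.

Our strategy follows the work of {\sc F. Merle}, {\sc P. Rapha\"el}, {\sc I. Rodnianski} and {\sc J. Szeftel} \cite{MRRS1,MRRS2} on imploding compressible fluids. Two ideas are theirs: to look for a smooth profile between consecutive resonances at the sonic point, and to treat dissipation as a perturbation of such a profile. The ODE mechanism was studied further in \cite{BCG,KS}. The weighted energy method of Sections~\ref{sec:lin} and~\ref{sec:blow} is adapted from \cite{CGSS,CCSV}. See also \cite{GH} for heat-conducting fluids.

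These results do not apply to \eqref{system}. System \eqref{adiabatic} has no convection and arises from gas dynamics only in the limit of an infinite adiabatic exponent, so the profiles have to be constructed anew. We do this without computer assistance. The signs of the Taylor coefficients at the sonic point follow from a short induction, and the profile is continued to infinity by means of Pringsheim's theorem.

\subsection{Plan of the paper}
Section~\ref{sec:prof} contains the construction of the profiles. In Section~\ref{sec:lin} we prove a weighted energy inequality for the linearization and deduce that it has only finitely many unstable modes. In Section~\ref{sec:blow} we estimate the nonlinear, elastic and conduction terms and select the initial data. Section~\ref{sec:lame} extends the result to the Lam\'e operator.

\section{Self-similar profiles -- proof of Theorem~\ref{main2}}\label{sec:prof}
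Throughout this section $d\in\{2,3,4,5\}$ and
\[
p=1/\alpha\in(1,\sqrt d),\qquad\delta=d-p^2>0,\qquad\lambda=d+2-p>5/2.
\]
Only small values of $\delta$ are considered. We use two classical facts.
\begin{itemize}
\item \emph{The Briot--Bouquet theorem} \cite[Section 11.1]{Hille}. Let $f$ be analytic near $(0,0)$, with $f(0,0)=0$ and $f_w(0,0)\notin\{1,2,\dots\}$. Then $zw'=f(z,w)$ has a unique analytic solution with $w(0)=0$, and this solution depends continuously on parameters.
\item \emph{Pringsheim's theorem} \cite[Theorem IV.6]{FS}. A power series with nonnegative coefficients and radius of convergence $\rho\in(0,\infty)$ is singular at $\rho$.
\end{itemize}

\subsection{Reduction to a scalar equation}
We obtain the profile from a solution $h=h(\xi)$ of
\begin{equation}\label{heq}
\xi(1-\xi)hh'=Q(\xi,h):=(2-h)(h-d)+p(1-\xi)(2p-h).
\end{equation}
The variable $\xi$ will be $1-\alpha^2r^2/\Theta$. Thus $\xi=1$ is the origin, $\xi=0$ is the sonic sphere, and $\xi\to-\infty$ corresponds to $r\to\infty$.

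\begin{lem}\label{reduction}
Let $h>0$ be an analytic solution of \eqref{heq} on $(-\infty,1]$ such that $h(1)=2$ and
\begin{equation}\label{hbounds}
2\big(1-\sqrt{1-\xi}\big)<h(\xi)<2\qquad\text{for }0\le\xi<1.
\end{equation}
Then \eqref{profile} has a smooth radial solution satisfying \eqref{decay} and \eqref{repuls}.
\end{lem}
\begin{proof}
Since $Q<0$ for $h>\max\{d,2p\}$, the function $h$ stays bounded as $\xi\to-\infty$. Let a dot denote $r\frac d{dr}$. Define $q(r)$ by $\dot q=q\,h(1-q)$ and $q/r^2\to1$ as $r\to0$. As $h(1)=2$, $q$ is an analytic function of $r^2$, and it increases from $0$ to $\infty$. Writing $h$ for $h(1-q(r))$, we have
\begin{equation}\label{hdot}
(1-q)\dot h=(h-2)(h-d)+pq(h-2p).
\end{equation}
Set
\[
\Theta=\frac{\alpha^2r^2}q,\qquad\bb V=-\varphi y,\qquad\varphi=\frac{\alpha^2}{d\alpha-1}\Big(2p-h+\frac{h-2}q\Big).
\]
Both $\Theta$ and $\varphi$ are smooth functions of $r^2$. From \eqref{hdot} we get $d\varphi+\dot\varphi=2-\alpha h$. Together with the definition of $\varphi$, this gives $\varphi+\alpha\dot\varphi=\alpha^2(2-h)/q$. Since $\dot\Theta=(2-h)\Theta$, these two identities are \eqref{profile}.

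For large $q$, \eqref{hdot} gives $\dot h>0$ whenever $h\le1$. Hence $h$ is bounded away from zero, and $q$ grows at least like a power of $r$. Now \eqref{hdot} reads $\dot h=-p(h-2p)+O(1/q)$, so $h\to2p$. Consequently $1/q=O(r^{-3p/2})$, then $h-2p=O(r^{-p})$, and finally $q$ is comparable to $r^{2p}$. Differentiating \eqref{hdot} and $\dot q=qh$ repeatedly, we see that all dot derivatives of $h-2p$ and of $q^{-1/2}$ are $O(r^{-p})$. This proves \eqref{decay}.

Finally, $c=\alpha r/\sqrt q$ and $c'=\alpha(1-h/2)/\sqrt q$. So \eqref{repuls} follows from \eqref{hbounds}, with $r_0$ defined by $q(r_0)=1$.
\end{proof}

We first construct $h$ between the origin and the sonic sphere.

\begin{lem}\label{inner}
Equation \eqref{heq} has an analytic solution $h_{\rm in}$ on $(0,1]$ with $h_{\rm in}(1)=2$. It depends continuously on $p$ and satisfies \eqref{hbounds} for $0<\xi<1$.
\end{lem}
\begin{proof}
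We apply the Briot--Bouquet theorem with $z=q=1-\xi$ and $w=h-2$. Here $f_w(0,0)=(2-d)/2\le0$. We obtain a solution $h=2-\frac{2p(p-1)}dq+O(q^2)$.

Put $M=\sqrt q$ and $g=(1-h/2)/M$. Then \eqref{hbounds} means $0<g<1$, which holds for small $q>0$. With a dot now denoting $qh\frac d{dq}$, we have
\[
(1-M^2)\dot g=g(h-d)+pM\Big(p-\frac h2\Big)-\frac12(1-M^2)gh.
\]
At $g=0$ the right-hand side equals $p(p-1)M>0$. At $g=1$ it equals
\[
(1-M)(1+M^2-pM-p^2)-\delta.
\]
This is negative for $0<M<1$, because $1+M^2-pM-p^2$ is convex in $M$ and negative at $M=0$ and $M=1$. Hence $0<g<1$ persists, and the solution exists for all $q<1$.
\end{proof}

\subsection{Signs of the Taylor coefficients}
For $\eta=\xi h$, equation \eqref{heq} becomes
\begin{equation}\label{abel}
\Res[\eta]:=(1-\xi)\eta\eta'+\eta^2-(\lambda+p\xi)\eta+2\xi(\delta+p^2\xi)=0.
\end{equation}
It has two singular points on the axis $\eta=0$, namely $\xi=0$ and $\xi=\xi_1:=-\delta/p^2$. Let $\xi_*$ be either of them. We look for a formal solution $\eta=\sum_{j\ge1}a_j(\xi-\xi_*)^j$. Put
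\[
\lambda_*=\lambda+p\xi_*,\qquad D_n=\lambda_*-(n+1)(1-\xi_*)a_1,\qquad B_n=\sum_{j=2}^{n-2}a_ja_{n-j}.
\]
Comparing coefficients gives
\[
(1-\xi_*)a_1^2-\lambda_*a_1+2\delta+4p^2\xi_*=0,\qquad D_2a_2=2p^2-pa_1,
\]
and, for $n\ge3$,
\begin{equation}\label{rec}
D_na_n=N_n:=(1-\xi_*)\frac{n+1}2B_{n+1}-\frac{n-2}2B_n-\big(p+(n-2)a_1\big)a_{n-1}.
\end{equation}
We always take the root $a_1$ which tends to $0$ as $\delta\to0$. It is positive for $\xi_*=0$ and negative for $\xi_*=\xi_1$. If $P_{n-1}$ denotes the partial sum of degree $n-1$, then
\begin{equation}\label{residual}
\Res[P_{n-1}]=N_n(\xi-\xi_*)^n+O\big((\xi-\xi_*)^{n+1}\big).
\end{equation}

\begin{lem}\label{signs}
There is $\delta_0>0$ such that the following holds for $\delta<\delta_0$, at both singular points. If $n\ge7$ and $D_j>0$ for $2\le j<n$, then $a_2,\dots,a_{n-1}>0$ and $N_n>0$.
\end{lem}
\begin{proof}
For $\delta=0$ we have $p=\sqrt d$, $\xi_*=a_1=0$ and
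\begin{gather*}
\lambda a_2=2d,\qquad\lambda a_3=2a_2^2-pa_2,\qquad\lambda a_4=5a_2a_3-a_2^2-pa_3,\\
\lambda a_5=6a_2a_4+3a_3^2-3a_2a_3-pa_4,\qquad\lambda a_6=7(a_2a_5+a_3a_4)-4a_2a_4-2a_3^2-pa_5.
\end{gather*}
Rounded to four decimals, these numbers are as follows.
\[
\begin{array}{c|cccccc|c}
d&\lambda&a_2&a_3&a_4&a_5&a_6&\frac{14}3a_2-p-\frac32\lambda\\[2pt]\hline
2&2.5858&1.5469&1.0048&1.5306&4.0250&14.3738&1.9261\\
3&3.2679&1.8360&1.0899&1.4525&3.3801&10.9015&1.9341\\
4&4&2&1&1&1.75&4.5&1.3333\\
5&4.7639&2.0991&0.8646&0.5740&0.5760&0.9100&0.4139
\end{array}
\]
By continuity, for small $\delta$ the statement
\begin{equation}\label{Hn}
a_2,\dots,a_{n-1}>0,\qquad a_4\le a_5\le\dots\le a_{n-1},\qquad a_{n-1}\ge\tfrac32a_{n-2}
\end{equation}
holds for $n=7$. For small $\delta$ we also have
\begin{equation}\label{affine}
3a_2-p+(n-2)\Big(\frac{a_2}3-|a_1|\Big)\ge\frac32\big(\lambda+(n+1)(1-\xi_*)|a_1|\big)\qquad\text{for all }n\ge7.
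\end{equation}
Indeed, both sides are affine in $n$. For $\delta=0$ the left one has the larger slope and, by the last column, the larger value at $n=7$.

Assume \eqref{Hn} for some $n\ge7$. In each term $a_ia_j$ of $B_n$ the larger index is at least $4$. Raise it by one (raise $j$ if $i=j$). This maps the terms of $B_n$ injectively to terms of $B_{n+1}$ which are at least as large. Keeping only the gain from the two extreme terms, we get
\[
B_{n+1}-B_n\ge2a_2(a_{n-1}-a_{n-2})\ge\tfrac23a_2a_{n-1}.
\]
Also $B_{n+1}\ge2a_2a_{n-1}$ and $1-\xi_*\ge1$. Therefore, by \eqref{affine},
\begin{align*}
N_n&\ge\frac32B_{n+1}+\frac{n-2}2(B_{n+1}-B_n)-\big(p+(n-2)|a_1|\big)a_{n-1}\\
&\ge\frac32\big(\lambda+(n+1)(1-\xi_*)|a_1|\big)a_{n-1}.
\end{align*}
Thus $N_n>0$ and $N_n\ge\frac32D_na_{n-1}$. If $D_n>0$, we conclude that $a_n\ge\frac32a_{n-1}$, so \eqref{Hn} holds for $n+1$.
\end{proof}

\subsection{Crossing the sonic point}
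In this subsection $\xi_*=0$. We write $a=a_1$ and $\nu=(\lambda-a)/a$. Then
\[
2\delta=a^2\nu,\qquad D_n=a(\nu-n),\qquad Q(\xi,h)=(h-a)(a\nu-h)+p\xi(h-2p).
\]
The number $\nu$ depends continuously on $p$ and tends to infinity as $\delta\to0$. We decrease $\delta_0$ so that $a<1$, $a\nu>2$ and $\nu>2$. If $\nu$ is not an integer, the Briot--Bouquet theorem applies with $z=\xi$, $w=h-a$ and $f_w(0,0)=\nu-1$. It gives an analytic solution $\eta_{\rm an}=\sum a_j\xi^j$ near $\xi=0$.

We shall repeatedly use the following identity. If $\eta$ solves \eqref{abel}, and neither $\eta$ nor the function $P$ vanishes, then $Y=\eta-P$ satisfies
\begin{equation}\label{diff}
(1-\xi)Y'=\Big(\frac{2\xi(\delta+p^2\xi)}{\eta P}-1\Big)Y-\frac{\Res[P]}P.
\end{equation}

\begin{lem}\label{node}
Let $h$ solve \eqref{heq} on $(0,\xi_0]$ or on $[-\xi_0,0)$, with $0<h<2$. Then $h=a+O(\xi)$, locally uniformly in $p$ if $h$ depends continuously on $p$. If $\nu$ is not an integer, then
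\[
\xi h-\eta_{\rm an}=\Gamma|\xi|^\nu\big(1+O(\xi)\big)
\]
for some $\Gamma\in\R$. In particular, $\xi h=\eta_{\rm an}$ if $\Gamma=0$.
\end{lem}
\begin{proof}
Since $Q<0$ for $0<h\le a/2$ and small $|\xi|$, the function $h$ stays away from zero as $\xi\to0$. Hence
\[
\xi(h-a)'=\frac{a\nu-h}{(1-\xi)h}(h-a)+O(\xi),
\]
and the coefficient of $h-a$ is bounded below by a positive constant. It follows that $h-a=O(|\xi|^\eps)$ for some $\eps>0$. The coefficient then tends to $\nu-1>1$, which gives $h-a=O(\xi)$. All these bounds are locally uniform in $p$.

For the second claim, take $P=\eta_{\rm an}$ in \eqref{diff}. As $2\delta=a^2\nu$, we get $Y'=(\nu/\xi+O(1))Y$.
\end{proof}

\begin{lem}\label{shoot}
For every sufficiently large $n$ there is $p$ with $\delta<\delta_0$ and $n<\nu<n+1$ such that $\xi h_{\rm in}=\eta_{\rm an}$ for small $\xi>0$. These values of $p$ tend to $\sqrt d$ as $n\to\infty$.
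\end{lem}
\begin{proof}
Choose $p_1<p_2$ in the range $\delta<\delta_0$ such that $\nu(p_1)=n$, $\nu(p_2)=n+1$, and $n<\nu<n+1$ in between. They tend to $\sqrt d$ as $n\to\infty$. For $p\in(p_1,p_2)$, let $\Gamma(p)$ be the constant of Lemma~\ref{node} for $h_{\rm in}$.

Let $j\in\{n,n+1\}$ and $Y=\xi h_{\rm in}-P_{j-1}$. The estimates below are uniform on compact subsets of $\{p\in[p_1,p_2]:|\nu-j|<1\}$. On this set $N_j$ is continuous, and positive by Lemma~\ref{signs}. By \eqref{residual}, \eqref{diff} and Lemma~\ref{node}, on a small interval $(0,\xi_0]$ we have
\[
Y'=\Big(\frac\nu\xi+O(1)\Big)Y-\frac{N_j}a\xi^{j-1}+O(\xi^j).
\]
Let $J=\xi^\nu(1+O(\xi))$ solve the homogeneous equation. For $\nu\ne j$ we have $a_j=N_j/(a(\nu-j))$, and so
\[
\big(Y/J-a_j\xi^{j-\nu}\big)'=O(\xi^{j-\nu}).
\]
The right-hand side is integrable. Since $Y=a_j\xi^j+\Gamma\xi^\nu+o(\xi^\nu)$, the expression in parentheses tends to $\Gamma(p)$ as $\xi\to0$. We integrate over $(0,\xi_0)$. By dominated convergence $\Gamma$ is continuous on $(p_1,p_2)$, and
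\[
\Gamma(p)=-\frac{N_j}{a(\nu-j)}\xi_0^{j-\nu}+O(1).
\]
The choice $j=n$ shows that $\Gamma\to-\infty$ as $p\searrow p_1$. The choice $j=n+1$ shows that $\Gamma\to+\infty$ as $p\nearrow p_2$. Hence $\Gamma$ has a zero.
\end{proof}

\subsection{Continuation to infinity}
\begin{lem}\label{outer}
Let $\delta<\delta_0$ and $n<\nu<n+1$, where $n\ge7$ is odd. Then $\eta_{\rm an}$ extends to a negative analytic solution of \eqref{abel} on $(-\infty,0)$.
\end{lem}
\begin{proof}
As $\eta\to0$, equation \eqref{abel} gives
\begin{equation}\label{axis}
(1-\xi)(\eta^2)'=-4\xi(\delta+p^2\xi)+O(\eta).
\end{equation}
The leading term is positive on $(\xi_1,0)$ and negative on $(-\infty,\xi_1)$.

We first construct a barrier. At $\xi_*=\xi_1$ we have $a_1<0$, so $D_j>0$ for all $j\ge1$. We apply the Briot--Bouquet theorem with $z=\xi-\xi_1$ and $w=\eta/z-a_1$, for which $f_w(0,0)=D_1/((1-\xi_1)a_1)<0$. It yields an analytic solution $\eta_{\rm b}$ near $\xi_1$, which is negative just to the right of $\xi_1$. By \eqref{axis}, it cannot return to zero in $(\xi_1,0)$. Moreover $\eta_{\rm b}/\xi<2$, because \eqref{heq} gives $h'<0$ when $h=2$ and $\xi<0$. Hence $\eta_{\rm b}$ is analytic on $[\xi_1,0)$, and Lemma~\ref{node} gives
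\begin{equation}\label{gap}
\eta_{\rm b}-\eta_{\rm an}=\Gamma|\xi|^\nu\big(1+O(\xi)\big)\qquad\text{as }\xi\nearrow0.
\end{equation}

By Lemma~\ref{signs}, all Taylor coefficients of $\eta_{\rm b}$ at $\xi_1$ of order at least two are positive. Pringsheim's theorem shows that this series converges on $[\xi_1,0)$. Therefore $\eta_{\rm b}^{(n+1)}>0$ there. On the other hand, at $\xi_*=0$ we have $N_{n+1}>0>D_{n+1}$, so $\eta_{\rm an}^{(n+1)}<0$ near $0$.

Now take the $(n+1)$-st forward difference of \eqref{gap} at the points $-(n+2)\eps,\dots,-\eps$, with small $\eps>0$. On the left-hand side the result is positive. On the right-hand side it is $\Gamma\eps^\nu(c_0+O(\eps))$, where $c_0$ has the sign of
\[
\frac{d^{n+1}}{d\xi^{n+1}}|\xi|^\nu=(-1)^{n+1}\nu(\nu-1)\cdots(\nu-n)|\xi|^{\nu-n-1}>0.
\]
Thus $\Gamma>0$, that is, $\eta_{\rm an}<\eta_{\rm b}<0$ just to the left of $0$.

We use \eqref{diff} with $\eta=\eta_{\rm an}$ and $P=\eta_{\rm b}$. The coefficient of $Y$ is negative on $(\xi_1,0)$, so the negative function $Y=\eta_{\rm an}-\eta_{\rm b}$ decreases as $\xi$ decreases. Hence $\eta_{\rm an}$ stays away from zero down to $\xi_1$. By \eqref{axis}, it cannot reach zero to the left of $\xi_1$ either. Away from $\eta=0$, \eqref{abel} bounds $\eta'$ linearly in $\eta$, so the solution exists on $(-\infty,0)$.
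\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take a large odd $n$, and $p$ as in Lemma~\ref{shoot}. By Lemmas~\ref{inner} and~\ref{outer}, $h=\eta_{\rm an}/\xi$ extends to a positive analytic solution of \eqref{heq} on $(-\infty,1]$ with $h(1)=2$. It satisfies \eqref{hbounds}, also at $\xi=0$, since $h(0)=a\in(0,1)$. Lemma~\ref{reduction} completes the proof.
\end{proof}

\section{Linear estimates}\label{sec:lin}
We now work under the assumptions of Theorem~\ref{main1}. Replacing $(\bb u,\theta)$ by $(\mu\bb u,\mu^2\theta)$, we may assume that $\mu=1$; this preserves \eqref{kappa}. Since $m>m_d$, we can fix a profile from Theorem~\ref{main2} and a number $\gamma>0$ such that
\begin{equation}\label{gamma}
3\gamma\le\min\{p-1,\ 2m(p-1)+p-2\}.
\end{equation}
We shift time so that the singularity occurs at $t=0$, and we write
\[
\tau=-t,\qquad\ell=\tau^\alpha,\qquad s=-\log\tau,\qquad y=x/\ell,\qquad r=|y|.
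\]

\subsection{Approximate solution and weights}
Put $\sigma=2\sqrt\theta$ and $U=(\sigma,\bb v)$. Then \eqref{adiabatic} takes the symmetric form
\[
U_t+\tfrac\sigma2A(\nabla)U=0,\qquad A(\nabla)U:=(\dv\bb v,\nabla\sigma).
\]
The symbol $A(\zeta)$ is a symmetric matrix of norm $|\zeta|$. By \eqref{profile}, this system has the solution $U^\sharp(t,x)=\tau^{\alpha-1}(2c,\bb V)(y)$.

Fix a small $\eps_1\in(0,1)$ and a cut-off function $\chi\in C_c^\infty(B_{2\eps_1};[0,1])$ with $\chi=1$ on $B_{\eps_1}$ and $|\nabla\chi|\le2/\eps_1$. We treat two settings at once:
\begin{align*}
&X=\R^d,&&\bar U=U^\sharp,&&\iota=0;\\
&X=\tn,&&\bar U=\chi U^\sharp+(1-\chi)(2\sqrt{\theta_*},\bb v_*),&&\iota=1,\quad\tau\le1.
\end{align*}
We write $\bar U=(2\bar c,\bar{\bb v})$. The linearized operator acts on $W=(W^0,W^1)\in\R\times\R^d$ by
\[
\Lin W=-\bar cA(\nabla)W-\tfrac12W^0A(\nabla)\bar U.
\]
The constants implicit in $\lesssim$ and $\asymp$ may depend on the objects fixed so far and on the number of derivatives. They never depend on $t$, on the initial time, or on the perturbation.

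\begin{lem}\label{weight}
There are $b_0>0$ and a Lipschitz function $\Omega(r)\asymp1+r$ such that
\[
|c'|+\frac{c|\Omega'|+\alpha r\Omega'}\Omega-\alpha\le-\frac{b_0}{1+r}\qquad\text{for a.e.\ }r>0.
\]
\end{lem}
\begin{proof}
By \eqref{decay} and \eqref{repuls}, there are $r_2>r_1>r_0$ and $b_0\in(0,\alpha/2)$ such that $|c'|\le\alpha-2b_0$ outside $[r_1,r_2]$. There is also $\Lambda>0$ with $\Lambda(\alpha r-c)\ge|c'|$ on $[r_1,r_2]$. For large $R$ we set
\[
\Omega(r)=(R+r)\exp\big(-\Lambda\min\{(r-r_1)_+,r_2-r_1\}\big).
\]
Then the left-hand side of the claimed inequality is at most
\[
|c'|\,\mathbf 1_{\{r\notin[r_1,r_2]\}}+\frac{c-\alpha R}{R+r}.
\]
For $r\le\sqrt R$ this is at most $-2b_0+O(R^{-1/2})$. For $r\ge\sqrt R$ we have $(R+r)|c'|+c\lesssim R^{1-p/2}+1$, so it is at most $-\alpha R/(2(R+r))$ when $R$ is large.
\end{proof}

Define $\omega(t,x)=\ell\,\Omega(r)$. In both settings
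\begin{equation}\label{size}
\omega\asymp|x|+\ell,\quad|\nabla\omega|\lesssim1,\quad\omega^{-p}\asymp\frac1{\tau(1+r)^p},\quad\bar c\asymp\omega^{1-p},\quad|\nabla^j\bar U|\lesssim\omega^{1-p-j}.
\end{equation}
Since $\omega_t/\omega=-\frac\alpha\tau(1-r\Omega'/\Omega)$, Lemma~\ref{weight} gives
\begin{equation}\label{coerc}
\frac{\omega_t}\omega+\bar c\frac{|\nabla\omega|}\omega+|\nabla\bar c|\le-\frac{b_0}{\tau(1+r)}+\iota C.
\end{equation}
The last term accounts for the region $|x|\ge\eps_1$ of the torus.

For $g\in\{\gamma,2\gamma\}$ we put $b=2(p-1-g)-d$ and
\[
\|W\|_{n,g}^2=\sum_{j=0}^n\int_X\omega^{b+2j}|\nabla^jW|^2dx.
\]
Here $\nabla^jW$ is the full tensor of derivatives of order $j$. Fix $b'\in\R$ and let $I_j^2=\int\omega^{b'+2j}|\nabla^jW|^2$. Integration by parts gives $I_j^2\lesssim I_{j-1}(I_j+I_{j+1})$. By induction,
\begin{equation}\label{interp}
I_j^2\le\eps I_n^2+C_\eps I_0^2\qquad\text{for all }j<n\text{ and }\eps>0.
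\end{equation}
Hence $\|W\|_{n,g}^2$ is equivalent to the energy
\[
E(W)=\int_X\big(\omega^{b+2n}|\nabla^nW|^2+w|W|^2\big)dx,\qquad w:=(|x|+\ell)^b\exp\Big(\frac{2|b|+2}{1+r}\Big).
\]
The weight $w$ satisfies $w\asymp\omega^b$ and $|\nabla w|\lesssim w/\omega$. Moreover,
\begin{equation}\label{wt}
\frac{w_t}w=-\frac\alpha{\tau(1+r)}\Big(b+(2|b|+2)\frac r{1+r}\Big),\qquad\text{so}\qquad\frac{w_t}w\le-\frac\alpha{\tau(1+r)}\ \text{ for }r\ge1.
\end{equation}

\subsection{The energy inequality}
The next lemma includes an additional unknown $G$, which will be the strain.

\begin{lem}\label{energy}
Let $g\in\{\gamma,2\gamma\}$ and let $n$ be sufficiently large. Then there are $C,L>0$ with the following property. Let $Z=(W,G)$ be smooth, and compactly supported in $x$ if $X=\R^d$. Assume that $Z_t=(\Lin W,0)+H$. Then
\[
\ddt E(Z)\le\frac{C\ell^b}\tau\int_{|x|\le L\ell}|Z|^2dx+\iota CE(Z)+2\int_X\big(\omega^{b+2n}\nabla^nH\cdot\nabla^nZ+wH\cdot Z\big)dx.
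\]
\end{lem}
\begin{proof}
The contribution of $H$ is the last term of the claim, so we omit it below. Let $\varrho=\omega^{b+2n}$. We apply $\nabla^n$ to the equation and test with $\varrho\nabla^nZ$. The principal term satisfies
\[
-\int\varrho\bar c\,A(\nabla)\nabla^nW\cdot\nabla^nW\le\frac12\int|\nabla(\varrho\bar c)|\,|\nabla^nW|^2.
\]

The terms with exactly one derivative on $\bar c$ add up to
\[
-n\sum_Y\sum_i\int\varrho\,\partial_i\bar c\,\big(\dv Y^1\,\partial_iY^0+\nabla Y^0\cdot\partial_iY^1\big),
\]
where $Y=(Y^0,Y^1)$ runs through the entries $\partial_{i_1}\cdots\partial_{i_{n-1}}W$ of $\nabla^{n-1}W$. For Lipschitz $f$ we have
\[
\int f\big(\dv Y^1\,\partial_iY^0-\nabla Y^0\cdot\partial_iY^1\big)=\int Y^1\cdot\big(\partial_if\,\nabla Y^0-\nabla f\,\partial_iY^0\big).
\]
We use this with $f=\varrho\,\partial_i\bar c$, together with $2|\nabla Y^0||\nabla Y^1|\le|\nabla Y|^2$. It follows that the sum is at most $n\int\varrho|\nabla\bar c||\nabla^nW|^2+C\mathcal E$, where
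\[
\mathcal E:=\int\omega^{b-p}\,\omega^n|\nabla^nW|\sum_{j<n}\omega^j|\nabla^jW|.
\]
By \eqref{size}, the remaining terms are bounded by $C_0\int\varrho|\nabla\bar U||\nabla^nW|^2+C\mathcal E$, with $C_0$ independent of $n$.

Altogether, the coefficient of $\varrho|\nabla^nZ|^2$ in $\frac12\ddt\int\varrho|\nabla^nZ|^2$ is at most
\[
\Big(n+\frac b2\Big)\Big(\frac{\omega_t}\omega+\bar c\frac{|\nabla\omega|}\omega+|\nabla\bar c|\Big)+C_1|\nabla\bar U|,
\]
with $C_1$ independent of $n$. By \eqref{size} and \eqref{coerc}, for large $n$ this is at most $-\frac1{\tau(1+r)}+\iota C$. Since $\omega^{-p}\lesssim\frac1{\tau(1+r)}$, Young's inequality and \eqref{interp} with $b'=b-p$ allow us to absorb $\mathcal E$. We obtain
\[
\ddt\int\varrho|\nabla^nZ|^2\le C\int\omega^{b-p}|Z|^2+\iota CE(Z).
\]
At order zero, one integration by parts gives
\[
\ddt\int w|Z|^2\le\int\big(w_t+C\omega^{b-p}\big)|Z|^2.
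\]
We add these two inequalities. By \eqref{size}, \eqref{wt} and $p>1$, the resulting factor $w_t+C\omega^{b-p}$ is negative for $r\ge L$ if $L$ is large. For $r\le L$ it is at most $C\ell^b/\tau$.
\end{proof}

We fix $k\ge8$ so large that Lemma~\ref{energy} holds on $\tn$ with $(n,g)=(k,\gamma)$ and on $\R^d$ with $(n,g)=(k-2,2\gamma)$.

\subsection{Unstable modes}
Let $X=\R^d$. For a function $W(t,x)$ we write $\widehat W(s,y)=\tau^{1-\alpha}W(t,\ell y)$. The equation $W_t=\Lin W+F$ becomes $\widehat W_s=\mathcal A\widehat W+\tau\widehat F$, with the time-independent operator
\[
\mathcal A\Phi=-(1-\alpha)\Phi-\alpha y\cdot\nabla\Phi-cA(\nabla)\Phi-\tfrac12\Phi^0A(\nabla)(2c,\bb V).
\]
Let $\Hil$ be the completion of $C_c^\infty(\R^d;\R^{1+d})$ in the norm $\|\cdot\|_{k-2,2\gamma}$ taken at $\tau=1$. A change of variables gives
\begin{equation}\label{scaling}
\|\widehat W\|_\Hil=\ell^{2\gamma}\|W\|_{k-2,2\gamma},\qquad\ell^b\int_{|x|\le L\ell}|W|^2dx=\ell^{-2g}\|\widehat W\|^2_{L^2(B_L)}.
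\end{equation}

\begin{prop}\label{modes}
The equation $\Phi_s=\mathcal A\Phi$ defines a strongly continuous semigroup $S(s)$ on $\Hil$. There are numbers $\beta_1<\beta<\beta_2$ with $\alpha\gamma<\beta<2\alpha\gamma$, and a finite-rank projection $\Pi$ commuting with $S(s)$, such that:
\begin{enumerate}
\item $\|S(s)(1-\Pi)\|\lesssim e^{-\beta_2s}$;
\item $\Pi\Hil$ carries an inner product for which $\langle\mathcal A\psi,\psi\rangle\ge-\beta_1|\psi|^2$;
\item there is a linear map $\mathcal J:\Pi\Hil\to C_c^\infty(\R^d;\R^{1+d})$ with $\Pi\mathcal J\psi=\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
On compact time intervals in $t<0$, the system $W_t=\Lin W$ is symmetric hyperbolic with smooth bounded coefficients. For data $\Phi\in C_c^\infty$ it has a unique smooth, compactly supported solution. This defines $S(s)\Phi$. Lemma~\ref{energy} and \eqref{scaling} give
\[
\|S(s)\Phi\|_\Hil^2\lesssim e^{-4\alpha\gamma s}\|\Phi\|_\Hil^2+\int_0^s\|S(s')\Phi\|_{L^2(B_L)}^2ds'.
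\]
By Gronwall's lemma and density, $S$ extends to a strongly continuous semigroup on $\Hil$. The standard $L^2$ estimate on a domain of dependence now yields
\[
\|S(s)\Phi\|_\Hil\le Ce^{-2\alpha\gamma s}\|\Phi\|_\Hil+C(s)\|\Phi\|_{L^2(B_{L(s)})},
\]
where $C$ does not depend on $s$.

The restriction $\Hil\to L^2(B_{L(s)})$ is compact. Hence on some closed subspace of finite codimension the last term is smaller than the first one. So the distance from $S(s)$ to the compact operators is at most $2Ce^{-2\alpha\gamma s}$. In other words, the essential growth bound of $S$ is at most $-2\alpha\gamma$.

We use the following consequence, see \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}. For $\beta<2\alpha\gamma$, the spectrum of the generator in $\{\operatorname{Re}z\ge-\beta\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace, the growth bound of $S$ is less than $-\beta$.

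Choose $\beta\in(\alpha\gamma,2\alpha\gamma)$ such that no eigenvalue lies on the line $\operatorname{Re}z=-\beta$. Let $\Pi$ be the spectral projection for the eigenvalues to the right of this line; it is a real operator. This gives the first claim. The second follows from the real Jordan form. The third holds because $\Pi C_c^\infty$ is dense in the finite-dimensional space $\Pi\Hil$.
\end{proof}

\section{Blow-up -- proof of Theorem~\ref{main1}}\label{sec:blow}
In the unknowns $(\nabla\bb u,\bb u_t,\theta)$, system \eqref{system} is a symmetric hyperbolic--parabolic system. We use the standard local theory for such systems \cite{VH,Kawashima}. Smooth data with $\theta_0>0$ generate a unique maximal smooth solution. It can be continued as long as the $H^k$ norm of $(\nabla\bb u,\bb u_t,\theta)$ stays bounded and $\theta$ stays away from zero. On compact subintervals of its lifespan, data which are close in $H^k$ give solutions which exist and are close in $H^{k-1}$.

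\subsection{The equation for the perturbation}
Let $X=\tn$ and $b=2(p-1-\gamma)-d$. We start at a time $t_0=-\tau_0$ close to zero, and write $s_0,\ell_0$ for the corresponding values of $s,\ell$. Put
\[
W=U-\bar U,\qquad G=\nabla(\bb u-\bb u_*),\qquad K(\sigma)=\kappa(\sigma^2/4).
\]
Then \eqref{system} becomes
\begin{equation}\label{pert}
W_t=\Lin W+F,\qquad G_t=\nabla W^1+\nabla\bar{\bb v},
\end{equation}
where
\begin{gather*}
F=-\tfrac12W^0A(\nabla)W+(\mathcal D,\dv G)+F_0,\\
\mathcal D=\dv(K\nabla\sigma)+\frac K\sigma|\nabla\sigma|^2,\qquad F_0=(0,\Delta\bb u_*)-\bar U_t-\bar cA(\nabla)\bar U.
\end{gather*}
Since $\bar U=U^\sharp$ on $B_{\eps_1}$, all spatial derivatives of $F_0$ are bounded uniformly in $t$.

The initial data are
\begin{equation}\label{data}
\bb u(t_0)=\bb u_*,\qquad W(t_0,x)=\tau_0^{\alpha-1}(\mathcal J\psi)(x/\ell_0),\qquad\psi\in\mathcal B:=\{\psi\in\Pi\Hil:|\psi|\le e^{-\beta s_0}\}.
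\end{equation}
We measure the perturbation by
\[
\Nn(t)=\|(W,G)\|_{k,\gamma},\qquad M(t,x)=\sum_{j\le k}\omega^{j+p-1-\gamma}|\nabla^j(W,G)|,
\]
so that $\Nn^2\asymp\io M^2\omega^{-d}dx$. We apply the embedding $H^3\subset L^\infty$ on balls around $x$ whose radius is a small multiple of $\omega(t,x)$. This gives
\begin{equation}\label{sob}
|\nabla^j(W,G)|\lesssim\Nn\,\omega^{1-p+\gamma-j}\qquad\text{for }j\le k-3.
\end{equation}
As $\omega$ is bounded on the torus, we can fix $\eps_0\in(0,1)$ such that $\Nn\le\eps_0$ implies $|W^0|\le\bar c$. In that case $\sigma\asymp\omega^{1-p}\gtrsim1$. Then \eqref{kappa} and \eqref{gamma} give
\begin{equation}\label{Kbound}
K\lesssim\omega^{2m(p-1)}\lesssim\omega^{2-p+3\gamma},\qquad|K^{(j)}(\sigma)|\lesssim K\sigma^{-j}.
\end{equation}

\subsection{A priori estimates}
Let $\Phi(s)=\widehat{\chi W}(s)$, regarded as a compactly supported function on $\R^d$.

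\begin{lem}\label{apriori}
Let $\tau_0$ be small. On any interval starting at $t_0$ on which the solution is smooth and $\Nn\le\eps_0$, we have
\begin{gather}
\|\Phi_s-\mathcal A\Phi\|_\Hil\lesssim e^{-2\alpha\gamma s},\label{lowest}\\
\frac d{ds}E(W,G)\le Ce^{-\alpha\gamma s}+Ce^{2\alpha\gamma s}\|\Phi\|_\Hil^2,\label{highest}
\end{gather}
where $E$ is the energy with $(n,g)=(k,\gamma)$.
\end{lem}
\begin{proof}
We use throughout that $\omega\lesssim1$ and $3\gamma\le p-1$. We also use that
\begin{equation}\label{integrals}
\io\omega^{-\vartheta-d}(1+M)^2dx\lesssim\ell^{-\vartheta}\qquad\text{for every }\vartheta>0.
\end{equation}
By \eqref{size} and \eqref{sob}, we have $|\nabla^j\sigma|\lesssim\sigma\omega^{-j}(1+M)$ for $j\le k$, and $|\nabla^j\sigma|\lesssim\sigma\omega^{-j}$ for $j\le k-3$. Since $k\ge8$, in each product below at most one factor has more than $k-3$ derivatives.

\emph{Step 1: Lower derivatives.} For $j\le k-2$ we get
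\begin{gather*}
|\nabla^j(W^0A(\nabla)W)|\lesssim\omega^{1-2p+2\gamma-j}M,\qquad|\nabla^j\mathcal D|\lesssim K\sigma\omega^{-2-j}(1+M),\\
|\nabla^{j+1}(W,G)|\lesssim\omega^{\gamma-p-j}M,\qquad|\nabla^{j+1}\bar{\bb v}|+|\nabla^jF_0|\lesssim\omega^{-p-j}.
\end{gather*}
In view of \eqref{Kbound}, it follows that
\begin{equation}\label{Fbound}
|\nabla^jF|+|\nabla^jG_t|\lesssim\omega^{1-2p+2\gamma-j}(1+M)\qquad\text{for }j\le k-2.
\end{equation}
By \eqref{integrals} with $\vartheta=2p$, this gives $\|F\|_{k-2,2\gamma}\lesssim\tau^{-1}$.

The function $\chi W$ solves the linearized equation on $\R^d$ with the source $\chi F+F_1$. The term $F_1$ comes from derivatives of $\chi$ and from $\bar U-U^\sharp$. It is supported in $\{\eps_1\le|x|\le2\eps_1\}$ and bounded in $H^{k-2}$. Hence \eqref{lowest} follows from \eqref{scaling}.

\emph{Step 2: The source term in the energy.} We apply Lemma~\ref{energy} with $H=(F,G_t)$. We claim that the term containing $H$ is bounded above by a multiple of
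\[
I:=\io\omega^{\gamma-p-d}(1+M)^2dx\lesssim\ell^{\gamma-p}=\tau^{\alpha\gamma-1}.
\]
At order zero this follows from \eqref{Fbound}. At order $k$, the same is true for all terms which obey the bound \eqref{Fbound} with $j=k$. These are $\nabla^kF_0$, $\nabla^{k+1}\bar{\bb v}$, and the terms of $\nabla^k(W^0A(\nabla)W)$ in which $W^0$ is differentiated. Three contributions remain. Let $\varrho=\omega^{b+2k}$.

For the quadratic term, the symmetry of $A$ and \eqref{sob} give
\[
\Big|\int\varrho W^0A(\nabla)\nabla^kW\cdot\nabla^kW\Big|\le\frac12\int|\nabla(\varrho W^0)||\nabla^kW|^2\lesssim I.
\]
The two elastic terms combine to a divergence. Since $p-\gamma\ge1$,
\[
\Big|\int\varrho\big(\nabla^k\dv G\cdot\nabla^kW^1+\nabla^k\nabla W^1\cdot\nabla^kG\big)\Big|\lesssim\int\omega^{-1-d}M^2\lesssim I.
\]
For the conduction term, put $\mathcal S=\sigma\omega^{-k-1}(1+M)$. Then $|\nabla^kW^0|\lesssim\omega\mathcal S$, and by \eqref{Kbound},
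\[
\big|\nabla^k(K\nabla\sigma)-K\nabla^{k+1}W^0\big|\lesssim K\mathcal S,\qquad\Big|\nabla^k\Big(\frac K\sigma|\nabla\sigma|^2\Big)\Big|\lesssim\frac K\omega\big(|\nabla^{k+1}W^0|+\mathcal S\big).
\]
We integrate by parts once and use Young's inequality to obtain
\[
\int\varrho\nabla^k\mathcal D\cdot\nabla^kW^0\le\int\varrho K\big(-|\nabla^{k+1}W^0|^2+C\mathcal S|\nabla^{k+1}W^0|+C\mathcal S^2\big)\le C\int\varrho K\mathcal S^2.
\]
Finally, $\varrho K\mathcal S^2\lesssim K\omega^{-2-2\gamma-d}(1+M)^2\lesssim\omega^{\gamma-p-d}(1+M)^2$ by \eqref{Kbound}. This proves the claim.

\emph{Step 3: The local term.} By \eqref{size} and \eqref{sob}, $|G_t|=|\nabla\bb v|\lesssim1/\tau$. As $G(t_0)=0$, we get $|G|\lesssim s$. For small $\tau_0$ we have $\chi=1$ on $B_{L\ell}$. So \eqref{scaling} gives
\[
\ell^b\int_{|x|\le L\ell}\big(|W|^2+|G|^2\big)dx\lesssim\ell^{-2\gamma}\|\Phi\|_\Hil^2+\ell^{2(p-1-\gamma)}s^2\lesssim e^{2\alpha\gamma s}\|\Phi\|_\Hil^2+e^{-\alpha\gamma s}.
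\]
Since $E\lesssim1$ and $\frac d{ds}=\tau\ddt$, Lemma~\ref{energy} yields \eqref{highest}.
\end{proof}

\subsection{Choice of the initial data}
\begin{prop}\label{select}
For every sufficiently small $\tau_0$ there is $\psi\in\mathcal B$ such that the solution with data \eqref{data} is smooth on $[t_0,0)$ and satisfies $\Nn\le\eps_0$ there.
\end{prop}
\begin{proof}
For small $\tau_0$ we have $\Phi(s_0)=\mathcal J\psi$ and, by scaling, $\Nn(t_0)\lesssim e^{-(\beta-\alpha\gamma)s_0}$. In particular the initial temperature is positive. Let $s^*(\psi)\in[s_0,\infty]$ be the supremum of the times up to which the solution is smooth and satisfies
\[
\Nn\le\eps_0\qquad\text{and}\qquad|\Pi\Phi(s)|\le e^{-\beta s}.
\]

By Duhamel's formula, Proposition~\ref{modes} and \eqref{lowest}, for $s<s^*$ we have
\[
\|(1-\Pi)\Phi(s)\|_\Hil\lesssim e^{-\beta_2(s-s_0)}e^{-\beta s_0}+\int_{s_0}^se^{-\beta_2(s-s')}e^{-2\alpha\gamma s'}ds'\lesssim e^{-\beta s}.
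\]
Hence $\|\Phi\|_\Hil\lesssim e^{-\beta s}$. Since $\beta>\alpha\gamma$, integrating \eqref{highest} gives
\[
\Nn^2\lesssim e^{-2(\beta-\alpha\gamma)s_0}+e^{-\alpha\gamma s_0}.
\]
So $\Nn\le\eps_0/2$ for $s<s^*$ if $s_0$ is large. If $s^*<\infty$, the solution therefore extends beyond $s^*$, and $|\Pi\Phi(s^*)|=e^{-\beta s^*}$.

At any time $s\le s^*$ with $|\Pi\Phi(s)|=e^{-\beta s}$, Proposition~\ref{modes} and \eqref{lowest} give
\[
\frac12\frac d{ds}\big(e^{2\beta s}|\Pi\Phi|^2\big)\ge\beta-\beta_1-Ce^{(\beta-2\alpha\gamma)s}>0,
\]
again for large $s_0$. Thus $s^*$ is the first such time, and the exit is transversal.

Suppose that $s^*(\psi)<\infty$ for all $\psi\in\mathcal B$. By transversality and continuous dependence on the data, $s^*$ is continuous on $\mathcal B$. It equals $s_0$ on $\partial\mathcal B$. Then $\psi\mapsto e^{\beta(s^*-s_0)}\Pi\Phi(s^*)$ is a retraction of the finite-dimensional ball $\mathcal B$ onto its boundary, which is impossible. (If $\Pi=0$, no exit can occur in the first place.) Hence $s^*(\psi)=\infty$ for some $\psi$.
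\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take the solution from Proposition~\ref{select}, shift time back, and put $T=\tau_0$. Since $\theta=\sigma^2/4\asymp\omega^{2-2p}$, we obtain \eqref{twosided}. In particular, the solution blows up at $T$. By \eqref{sob}, $|\widehat W|+|\nabla\widehat W|\lesssim\tau^{\alpha\gamma}$, which gives \eqref{limit}.

The data coincide with $(\bb u_*,\bb v_*,\theta_*)$ outside $B_{2\eps_1}$. Inside this ball, \eqref{decay} gives $|U^\sharp|\le C|x|^{1-p}$ with $C$ independent of $\eps_1$ and $\tau_0$. As $2p-2<2\sqrt d-2<d$, the function $\bar U(t_0)$ tends to $(2\sqrt{\theta_*},\bb v_*)$ in $L^2$ as $\eps_1\to0$, uniformly in $\tau_0$. Moreover, $\|W(t_0)\|_{L^2}^2\lesssim\ell_0^{d+2-2p}$. Closeness of $\sqrt{\theta_0}$ to $\sqrt{\theta_*}$ in $L^2$ implies closeness of $\theta_0$ to $\theta_*$ in $L^1$. It remains to choose first $\eps_1$ and then $\tau_0$ small enough.
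\end{proof}

\begin{proof}[Proof of Corollary~\ref{models}]
The first part is Theorem~\ref{main1} with $m=1>m_2>m_3$.

For the second part, let first $d=5$. Then $m=0>m_5$. We use the above construction with $\bb u_*=\bb v_*=0$ and $\theta_*=1$. Since $|\nabla\theta|^2/\theta=|\nabla\sigma|^2$, the initial value of $\F$ is $\frac12\|\nabla U(t_0)\|_{L^2}^2$. The function $\nabla\bar U$ vanishes outside $B_{2\eps_1}$ and satisfies $|\nabla\bar U|\le C|x|^{-p}$, with $C$ independent of $\eps_1$ and $\tau_0$. Also $\|\nabla W(t_0)\|_{L^2}^2\lesssim\ell_0^{5-2p}$. As $2p<2\sqrt5<5$, the initial value of $\F$ can be made arbitrarily small.

For $d>5$, we extend this solution so that it does not depend on $x_6,\dots,x_d$, and we set the additional components of $\bb u$ equal to zero.
\end{proof}

\section{The Lam\'e operator}\label{sec:lame}
We finally replace the first equation in \eqref{system} by
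\begin{equation}\label{lame}
\bb u_{tt}-\dv(\mathbb A\nabla^s\bb u)=-\mu\nabla\theta.
\end{equation}
Here $\nabla^s\bb u$ is the symmetric gradient, and $\mathbb A$ is a constant, symmetric, positive definite operator on symmetric matrices. The Lam\'e operator corresponds to $\mathbb Ae=2\zeta_1e+\zeta_2(\operatorname{tr}e)\mathrm{Id}$ with $\zeta_1>0$ and $2\zeta_1+d\zeta_2>0$. Anisotropic materials are allowed as well.

\begin{tw}[Blow-up for general linear elasticity]
Theorem~\ref{main1} remains true when the first equation in \eqref{system} is replaced by \eqref{lame}.
\end{tw}
\begin{proof}
Put $\mathbb D\bb u=\mathbb A^{1/2}\nabla^s\bb u$, and let $\mathbb D^*$ be the formal adjoint of $\mathbb D$. Then $\dv(\mathbb A\nabla^s\bb u)=-\mathbb D^*\mathbb D\bb u$. The profiles and the operator $\Lin$ do not involve the elastic term, so Sections~\ref{sec:prof} and~\ref{sec:lin} are unchanged.

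In Section~\ref{sec:blow} we take $G=\mathbb D(\bb u-\bb u_*)$. The terms $\dv G$, $\nabla W^1+\nabla\bar{\bb v}$ and $\Delta\bb u_*$ become $-\mathbb D^*G$, $\mathbb DW^1+\mathbb D\bar{\bb v}$ and $-\mathbb D^*\mathbb D\bb u_*$, respectively. The system for $(\mathbb D\bb u,\bb u_t,\theta)$ is again symmetric hyperbolic--parabolic. Lemma~\ref{apriori} used only two properties of the elastic terms. They are of first order with constant coefficients, and their top-order contributions combine to a divergence. Both still hold, and the rest of the proof is the same.
\end{proof}

\end{document}
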